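\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.9ex}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
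\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Eu}{\operatorname{Eu}}

\begin{document}

\title[Euler characteristics of higher rank DR loci in every genus]{Euler characteristics of higher rank \\ double ramification loci in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double ramification locus of rank $r$ consists of the marked curves on which $r$ divisors, prescribed by an integer matrix, are principal. Its orbifold Euler characteristic is known when the genus or the rank is one. We show that in every genus $g$ and every rank it agrees, up to an error of lower order, with a polynomial of degree $2g$ in the maximal minors of the matrix. We then show that the exact genus-one formula of Battistella and Nabijou has no analogue in any genus $g\geqslant 2$: along suitable lines of matrices, the Euler characteristic grows with a transcendental leading coefficient. The first result is proved by a Gauss--Bonnet argument, and the second by a universality theorem in fixed genus.
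\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $A=(a_i^{(j)})$ be a \textbf{double ramification matrix}, that is, an $r\times n$ integer matrix with vanishing row sums. It determines the double ramification locus:
\[ \DR^r_{g,n}(A)=\left\{(C,p_1,\ldots,p_n) : \OO_C(\Sigma_{i=1}^n a_i^{(j)}p_i)\cong\OO_C \text{ for } j=1,\ldots,r\right\}\subseteq\Mcal_{g,n}. \]
In genus zero this is the whole moduli space. In genus one, Battistella and Nabijou \cite[Theorem~Y]{BN} prove that
\begin{equation}\label{eqn: BN}
\chi_\orb(\DR^r_{1,n}(A))=\frac{(-1)^n}{12}\sum_{k=0}^r(-1)^k\sum_{\Ical}\ \prod_{I\in\Ical}(\#I-1)!\cdot G_{k\times k}(A_\Ical)^2.
\end{equation}
Here $\Ical$ runs through the partitions of $\{1,\ldots,n\}$ into $k+1$ parts, $A_\Ical$ results from adding up the columns within each part, and $G_{k\times k}$ is the greatest common divisor of the minors of size $k$. In rank one, a closed formula in every genus is due to Costantini, Giacchetto, M\"oller, Sauvaget and Schmitt \cite{CGMSS}.

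We are not aware of any general result on these Euler characteristics for $g,r\geqslant2$. In this range the defining equations need not be transverse, even if the rows of $A$ are independent. For instance, the conditions $2p_1\sim2p_2\sim2p_3$ cut out a locus of dimension three in $\Mcal_{2,3}$, whereas the expected dimension is two.

We show that the polynomiality of the leading term of \eqref{eqn: BN} persists in every genus and rank, and that an exact formula of this kind exists for all ranks only when $g\leqslant1$.

\subsection{Results} Integral row operations and deletion of zero rows do not change the locus, so we may assume that $A$ has rank $r$. Let
\[ \Delta(A)=\det(AA^{\mathsf T}) \]
be the sum of the squares of the maximal minors, and let $\mu(A)\geqslant1$ be the length of a shortest nonzero vector in the lattice spanned by the rows.

Locally on $\Mcal_{g,n}$ the Jacobians are identified with $(\R/\Z)^{2g}$, so the $r$ Abel--Jacobi sections define a real-analytic map to $(\R/\Z)^{2rg}$. Let $\nu_A$ be the pullback of the invariant volume form of mass one. Write $\Theta$ and $\EE$ for the logarithmic tangent bundle and the Hodge bundle of $\ol\Mcal_{g,n}$. In Sections~\ref{sec: Betti} and~\ref{sec: leading} we prove:

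\begin{customthm}{X}[Corollary~\ref{cor: leading}, Proposition~\ref{prop: sign}]\label{thm: X}
Fix $g\geqslant1$ and $n>r\geqslant1$, and put $d=3g-3+n-rg$. There is a constant $c$ such that every $r\times n$ double ramification matrix of rank $r$ satisfies
\[ \left|\chi_\orb(\DR^r_{g,n}(A))-P^r_{g,n}(A)\right|\leqslant c\,\frac{\Delta(A)^g}{\mu(A)},\qquad\text{where}\quad P^r_{g,n}(A)=\int_{\Mcal_{g,n}}\nu_A\wedge\gamma \]
and $\gamma$ is any smooth form on $\ol\Mcal_{g,n}$ representing $[c(\Theta)\,c(\EE)^r]_d$. Moreover:
\begin{enumerate}
\item $P^r_{g,n}$ is a real homogeneous polynomial of degree $2g$ in the maximal minors of $A$.
\item $(-1)^dP^r_{g,n}(A)\geqslant0$. The inequality is strict if $A$ has $g$ nonzero maximal minors on pairwise disjoint sets of columns, and hence for general $A$ when $n\geqslant rg$.
\end{enumerate}
\end{customthm}

No smoothness or transversality is assumed, and for $d<0$ we set $\gamma=0$. In particular
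\[ \chi_\orb(\DR^r_{g,n}(NA))=P^r_{g,n}(A)\,N^{2rg}+O(N^{2rg-1}). \]
In genus one, $P^r_{1,n}(A)=\frac{(-1)^{n+r}}{12}\frac{(n-1)!}{(r+1)!}\Delta(A)$ is the leading term found in \cite[Proposition~2.10]{BN}.

One would like to replace the error term by an exact expression. Call a function of $A$ \textbf{tame} if on every line of matrices $A+NA'$ it agrees with a quasipolynomial for all large integers $N$. Every finite expression in the entries built from ring operations, greatest common divisors, integer parts of quotients, and case distinctions by inequalities or congruences is tame, by the Euclidean algorithm (see \cite{CLS}). This includes \eqref{eqn: BN}. In Section~\ref{sec: no formula} we prove:

\begin{customthm}{Y}[Theorems~\ref{thm: transcendental} and~\ref{thm: uniform}]\label{thm: Y}
\leavevmode
\begin{enumerate}
\item For every $g\geqslant2$ there are $r$ and $n$, an $(r-1)\times n$ double ramification matrix $B$, and a further row $b$, such that the limit
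\[ \lim_{N\to\infty}N^{-2g}\,\chi_\orb\Big(\DR^r_{g,n}\begin{bmatrix}B\\Nb\end{bmatrix}\Big) \]
exists and is transcendental.
\item There are absolute constants $r_0,n_0$ such that $A\mapsto\chi_\orb(\DR^r_{g,n}(A))$ is not tame for any $g\geqslant2$, $r\geqslant r_0$ and $n\geqslant n_0$.
\end{enumerate}
\end{customthm}

The reason is that from genus two onwards, double ramification loci detect every subvariety of the moduli space which is defined over $\Q$. This is the subject of Section~\ref{sec: universality}.

\begin{customthm}{Z}[Theorem~\ref{thm: universality}]\label{thm: Z}
Fix $g\geqslant2$ and $m\geqslant1$. Each forgetful map $\DR^r_{g,n}(A)\to\Mcal_{g,m}$ defines a function on $\Mcal_{g,m}$, the Euler characteristic of the fibre. As $r,n,A$ vary, these functions span the space of all $\Q$-valued constructible functions on $\Mcal_{g,m}$ defined over $\Q$.
\end{customthm}

\subsection{Proof strategy} We cut the double ramification locus into pieces, one for each integer value $W\in\Z^{r\times2g}$ of its Betti coordinates. By o-minimality these pieces have bounded complexity, uniformly in $A$. There are $O(\Delta(A)^g)$ of them, and a version of Sard's theorem shows that all but $O(\Delta(A)^g/\mu(A))$ are cut out transversely, both in the interior and at the boundary. We then compare the Euler characteristic with a Chern number, and charge each discrepancy to one of the few remaining pieces. This gives Theorem~\ref{thm: X}.

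Theorem~\ref{thm: Z} starts from the remark that, in genus at least two, a constructible subset of a curve is empty exactly when its Euler characteristic vanishes. Integration against the Euler characteristic can therefore express existential quantifiers, and Zilber's reconstruction theorem \cite{Zilber} applies. For Theorem~\ref{thm: Y} we are then free to choose any convenient subvariety of the moduli space. We choose one on which the Euler characteristic counts common zeros of two division polynomials.

\subsection{Related work} Gauss--Bonnet formulae on compactified moduli spaces are used for strata of differentials in \cite{CMZ}, and their use for higher-rank loci is discussed in \cite{BN}. That approach needs a normal crossings compactification of the locus. We compactify only the ambient space, and use the index theorem of Wu and Zhou \cite{WZ,MRWW}. For Betti coordinates see \cite{ACZ}. Counting torsion values by Betti measure is an established technique, carried out for elliptic surfaces in \cite{CDMZ}. Lemma~\ref{lem: Sard} adapts the generalised Sard theorem of \cite{KOS}.

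\subsection{Small rank} We do not compute the constant $r_0$, and it remains open whether tameness fails already in rank two. Nor do we evaluate the coefficients of $P^r_{g,n}$ for $g,r\geqslant2$.

\subsection*{Notation} Varieties are complex unless stated otherwise. A quantity depending on an integer matrix $A$ of rank $r$ is \textbf{negligible} if it is $O(\Delta(A)^g/\mu(A))$, with a constant independent of $A$. We write $\approx$ for equality up to a negligible quantity.

\textbf{Definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. From \cite{vdD} we use definable choice, piecewise monotonicity, and the uniform bound on the number of connected components in a definable family. We also use the o-minimal Euler characteristic, which is additive, is definable in families, and is the usual one on complex varieties.

\section{Betti coordinates}\label{sec: Betti}

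\noindent In Section~\ref{sec: plaques} we cut the locus into pieces indexed by lattice points, and in Section~\ref{sec: counting} we count these. In Section~\ref{sec: Sard} we show that few pieces fail to be transverse.

\subsection{Plaques}\label{sec: plaques} Let $X$ be a smooth irreducible quasiprojective variety, and let $J\to X$ be a principally polarised abelian scheme of relative dimension $g$ with sections $\sigma_1,\ldots,\sigma_n$. For an $r\times n$ integer matrix $A$, let $X(A)\subseteq X$ be the zero locus of the section $A\sigma$ of $J^r$.

Locally on $X$, a symplectic basis of $H_1(J_x,\Z)$ identifies $\Lie J_x$ with $\R^{2g}$. Logarithms of the $\sigma_i$ then form the rows of a real-analytic function $\beta=(\beta',\beta'')$ with values in $\R^{n\times2g}$. If $\tau$ is the period matrix then $z=\beta'+\beta''\tau$ is holomorphic. For any real matrix $A$ the equation $A\beta=(W',W'')$ reads $Az=W'+W''\tau$, so the fibres of $A\beta$ are complex analytic. The derivative
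\[ A\,d\beta=A(dz-\beta''d\tau)\colon T_xX\to(\Lie J_x)^r \]
is complex linear and independent of choices. Along $X(A)$ it is the derivative of the section $A\sigma$.

Let $\nu_A$ be the pullback under $A\beta$ of the standard volume form, with the complex orientation. It is a closed positive $(rg,rg)$-form on $X$. Up to sign it is a product of $2g$ forms, one for each column of $\beta$, and each of these is linear in the maximal minors of $A$.

By Peterzil--Starchenko \cite{PS}, the uniformisation of the universal abelian variety with level structure is definable when $\tau$ is restricted to a Siegel fundamental set and the Betti coordinates to a bounded box. Fix an open such fundamental set. Let $\wt X$ parametrise points of $X$ together with a level structure, a period matrix in this set, and a determination of $\beta$ with entries in $(-1,1)$. Then $\wt X$ is a definable manifold, the map $\wt X\to X$ is a surjective local isomorphism, and $\beta$ is a bounded definable analytic function on $\wt X$. The identification $\R^{2g}\cong\Lie J_x$ is also definable, being a derivative of the uniformisation.

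Choose a definable, possibly discontinuous, section $X\to\wt X$ and use it to regard $\beta$ as a function on $X$. For a real matrix $A$ of rank $r$ and $W\in\R^{r\times2g}$ define the \textbf{plaque}
\[ X_{A,W}=\{x\in X: A\beta(x)=W\}. \]
The plaques form a single definable family, and $X_{GA,GW}=X_{A,W}$ for $G\in\GL_r(\R)$. For integral $A$ we have a partition with finitely many nonempty parts:
\begin{equation}\label{eqn: plaques} X(A)=\bigsqcup_{W\in\Z^{r\times2g}}X_{A,W}. \end{equation}

\subsection{Counting lattice points}\label{sec: counting}

\begin{lemma}\label{lem: counting} Let $f(A,W)$ be an integer-valued definable function which is $\GL_r(\R)$-invariant and vanishes whenever $X_{A,W}$ is empty. Then
\[ \sum_{W\in\Z^{r\times2g}}f(A,W)\approx\int_{\R^{r\times2g}}f(A,W)\,dW, \]
uniformly in any further parameters on which $f$ depends definably. In particular the sum is negligible if each $f(A,\cdot)$ vanishes outside a definable set with empty interior.
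\end{lemma}

\begin{proof} Write $A=GA_0$ where $A_0$ has orthonormal rows. The left-hand side is the sum of $f(A_0,\cdot)$ over the lattice $\Lambda=(G^{-1}\Z^r)^{2g}$, which has covolume $\Delta(A)^{-g}$. Now $G^{-1}\Z^r$ is dual to a lattice isometric to the row lattice of $A$. By Mahler's transference theorem, the successive minima $\lambda_1,\ldots,\lambda_{2rg}$ of $\Lambda$ are therefore all $O(1/\mu(A))$.

The function $f$ takes finitely many values, and the nonzero level sets of $f(A_0,\cdot)$ form a definable family of subsets of a fixed ball. For such a set $S$, \cite[Theorem~1.3]{BW} gives
\[ \#(S\cap\Lambda)=\Delta(A)^g\operatorname{vol}(S)+O\Big(\sum_{j=0}^{2rg-1}\frac1{\lambda_1\cdots\lambda_j}\Big). \]
By Minkowski's second theorem the $j$th error term is $O(\Delta(A)^g\lambda_{j+1}\cdots\lambda_{2rg})$, which is negligible. Finally, a definable set with empty interior has measure zero.
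\end{proof}

\begin{corollary}\label{cor: transverse} Let $Z\subseteq X$ be a subvariety of pure dimension $rg$. The number of points $x\in Z_{\mathrm{reg}}\cap X(A)$ at which $A\,d\beta|_{T_xZ}$ is bijective is $\approx\int_Z\nu_A$, uniformly for $Z$ in an algebraic family.
\end{corollary}

\begin{proof} Let $f(A,W)$ count the points of $Z_{\mathrm{reg}}\cap X_{A,W}$ at which $A\,d\beta|_{T_xZ}$ is bijective. They are isolated, hence finite in number. The integral of $f(A,\cdot)$ is $\int_Z\nu_A$ by change of variables.
\end{proof}

\subsection{Transversality at the boundary}\label{sec: Sard} From here until the end of Section~\ref{sec: leading} we work in the following setting. We are given a smooth projective compactification $\ol X$ of $X$ with simple normal crossings boundary $D$, and a morphism $\ol X\to\ol\Mcal_{g,n}$ sending $X$ into $\Mcal_{g,n}$. We take $J$ to be the Jacobian and $\sigma_i=[p_i-p_1]$. For a double ramification matrix, $X(A)$ is then the preimage of $\DR^r_{g,n}(A)$. Put
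\[ \Omega=\Omega^1_{\ol X}(\log D),\qquad E=\EE^{\oplus r}, \]
and let $\phi_A\colon E|_X\to\Omega|_X$ be the transpose of $A\,d\beta$.

Fix continuous semialgebraic Hermitian metrics on $E$, $\Omega$ and $\OO(D)$ over $\ol X$. Define functions on $X$ by
\[ \kappa_A(x)=\min\{\|\phi_A(\xi)\|:\xi\in E_x,\ \|\xi\|=1\},\qquad\rho(x)=-\log\|s_D(x)\|, \]
where the equation $s_D$ of $D$ is scaled so that $\rho\geqslant1$. We call $W$ \textbf{bad} for $A$ if $\kappa_A\rho^2$ has infimum zero on $X_{A,W}$. This condition is definable and $\GL_r(\R)$-invariant. It holds in particular if $\phi_A$ fails to be injective at some point of the plaque.

\begin{lemma}\label{lem: Sard} For every real $A$, the set of bad values has empty interior. Hence the number of bad $W\in\Z^{r\times2g}$ is negligible.
\end{lemma}

\begin{proof} Suppose that all values in a bounded open box $U$ are bad. For $W\in U$ and $t>0$, choose definably a point $x(W,t)\in X_{A,W}$ at which $\kappa_A\rho^2\leqslant t$. For fixed $t$ this is a map to $\wt X$ which is differentiable almost everywhere. Let $v_e$ be its partial derivatives, indexed by the standard basis vectors $e$ of $\R^{r\times2g}$. Then $A\,d\beta(v_e)=e$.

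For a unit vector $\xi\in E_x$, the numbers $\langle\phi_A(\xi),v_e\rangle$ are therefore the periods of the components of $\xi$ over a symplectic basis. The $L^2$-norm of $\xi$ is bounded away from zero, since it is positive and lower semicontinuous on the unit sphere bundle over $\ol X$. By the Riemann bilinear relations, the largest period is also bounded away from zero. Taking $\xi$ to realise $\kappa_A$, we find a constant $c>0$ with
\begin{equation}\label{eqn: speed} \sum_e\frac{\|v_e\|}{\rho^2}\geqslant\frac{c}{\kappa_A\rho^2}\geqslant\frac ct \end{equation}
almost everywhere on $U$, where $\|v_e\|$ is the norm in $\Omega^\vee$.

Cover $\ol X$ by finitely many small semialgebraic charts, with algebraic coordinates $|q_j|<1/2$ in which $D=\{q_1\cdots q_k=0\}$. On such a chart $\big|\log|q_j|\big|=O(\rho)$ for $j\leqslant k$. It follows that $\|v\|/\rho^2=O(\sum_u|du(v)|)$, where $u$ runs through the real and imaginary parts of
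\[ 1/\log|q_j|\quad\text{and}\quad q_j/|q_j|\quad(j\leqslant k),\qquad q_j\quad(j>k). \]
These functions are bounded and definable. On each coordinate line in $U$, the function $u(x(W,t))$ is piecewise monotone where defined, and the number of pieces is bounded independently of the line and of $t$. So the integral over $U$ of the left-hand side of \eqref{eqn: speed} is bounded independently of $t$. Letting $t\to0$ gives a contradiction. The second claim follows from Lemma~\ref{lem: counting}.
\end{proof}

\section{The leading term}\label{sec: leading}

\noindent In Section~\ref{sec: formula} we state the asymptotic formula over an arbitrary base, as this generality is needed later. We express the Euler characteristic as a Chern number in Section~\ref{sec: index}, remove the conormal bundle from it in Section~\ref{sec: excess}, and complete the proof in Section~\ref{sec: proof}. The sign is determined in Section~\ref{sec: sign}.

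\subsection{Formula}\label{sec: formula} Keep the setting of Section~\ref{sec: Sard}, let $A$ range over the double ramification matrices of rank $r$, and put $d=\dim X-rg$.

\begin{theorem}\label{thm: leading} Let $\gamma$ be a smooth closed form on $\ol X$ representing $[c(\Omega^\vee)c(\EE)^r]_d$, with $\gamma=0$ if $d<0$. Then
\[ \chi(X(A))\approx\int_X\nu_A\wedge\gamma. \]
The integral converges absolutely, does not depend on the choice of $\gamma$, and is a homogeneous polynomial of degree $2g$ in the maximal minors of $A$.
\end{theorem}

\begin{corollary}\label{cor: leading} For every locally closed substack $\Xcal\subseteq\Mcal_{g,n}$ there is a homogeneous polynomial $P_\Xcal$ of degree $2g$ in the maximal minors with
\[ \chi_\orb(\Xcal\cap\DR^r_{g,n}(A))\approx P_\Xcal(A). \]
For $\Xcal=\Mcal_{g,n}$ it is the integral $P^r_{g,n}$ of Theorem~\ref{thm: X}.
\end{corollary}

\begin{proof} Level structures \cite{BP} and toroidal resolution give a finite \'etale cover $X\to\Mcal_{g,n}$ with a compactification as in Section~\ref{sec: Sard}, such that $\Omega^\vee$ is the pullback of $\Theta$. Applying Theorem~\ref{thm: leading} and dividing by the degree proves the second claim. For the first, stratify the preimage of $\Xcal$ into smooth varieties, resolve their closures in $\ol X$, and apply the theorem to each stratum.
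\end{proof}

\subsection{Reduction to a Chern number}\label{sec: index} Let $V^\circ\subseteq X(A)$ be the Zariski open set on which $\phi_A$ is injective. It is smooth of dimension $d$, and its conormal bundle is the image of $\phi_A$. Let $V$ be its closure in $X$, and let $\Eu_V$ be the local Euler obstruction of $V$, extended by zero.

\begin{lemma}\label{lem: Eu} We have $\chi(X(A))\approx\int_X\Eu_V\,d\chi$.
\end{lemma}

\begin{proof} For real $A$ and $x\in X$, consider the complex analytic germ at $x$ of the fibre of $A\beta$ in $\wt X$. Retain the components on which $\phi_A$ is generically injective, and let $\epsilon(A,x)$ be the Euler obstruction of their union at $x$. These germs form a definable family, and $\epsilon(A,x)=\Eu_V(x)$ for $x\in X(A)$.

By \cite[Corollaire~5.1.2]{LT}, the Euler obstruction is the alternating sum of the multiplicities of the generic local polar varieties. Each multiplicity is the number of points near $x$ in which a polar variety meets a generic nearby affine subspace. This is a first-order description, in which ``generic'' can be read as ``for a dense set of choices'', and cardinalities of finite fibres are definable. So $\epsilon$ is definable, and hence so is
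\[ f(A,W)=\int_{X_{A,W}}(1-\epsilon(A,x))\,d\chi. \]
If $W$ is not bad then $\epsilon=1$ on the plaque, and $f(A,W)=0$. We conclude by \eqref{eqn: plaques} and Lemmas~\ref{lem: counting} and~\ref{lem: Sard}.
\end{proof}

If $d<0$ then $V$ is empty and Theorem~\ref{thm: leading} follows, so assume $d\geqslant0$. Choose a projective resolution $\wt V$ of the closure of $V$ in $\ol X$ which is an isomorphism over $V^\circ$, and on which the conormal bundle of $V^\circ$ extends to a subbundle $\Ncal\subseteq\Omega|_{\wt V}$.

The logarithmic index theorem (\cite{WZ}, see also \cite[Theorem~1.1]{MRWW}) computes the Euler characteristic of a constructible function on $X$ as follows: take the closure of its characteristic cycle in the total space of $\Omega$, and intersect with the zero section. The characteristic cycle of $(-1)^d\Eu_V$ is the conormal variety of $V$, whose closure is the birational image of $\Ncal$. Together with Lemma~\ref{lem: Eu} this gives:
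\begin{equation}\label{eqn: index} (-1)^d\chi(X(A))\approx\int_{\wt V}c_d(\Omega/\Ncal). \end{equation}

\subsection{Excess contributions}\label{sec: excess} Over $V^\circ$ we have $\Ncal\cong E$. We now bound the effect of the failure of this isomorphism elsewhere.

\begin{lemma}\label{lem: extends} The map $\phi_A$ extends from $V^\circ$ to a morphism of vector bundles $\phi\colon E\to\Ncal$ on $\wt V$.
\end{lemma}

\begin{proof} At a point of $V^\circ$, let $f_j$ be a rational function with divisor $\Sigma_ia_i^{(j)}p_i$. Up to a constant, the derivative of the $j$th Abel--Jacobi section is the map $H^1(T_C(-\Sigma p_i))\to H^1(\OO_C)$ given by contraction with $d\log f_j$ (see for instance \cite{Schmitt}). Thus $\phi_A(\alpha_1,\ldots,\alpha_r)$ is, up to a constant, the image in $\Omega$ of
\[ \sum_j\alpha_j\,d\log f_j\in H^0(\omega_C^{\otimes2}(\Sigma p_i))=\Theta^\vee. \]
As $\wt V$ is smooth, it is enough to extend $d\log f_j$ in codimension one. On a stable curve over a discrete valuation ring with smooth generic fibre, $f_j$ is \'etale locally a unit times a Laurent monomial in the uniformiser and the coordinates at a node or marking. Its relative logarithmic derivative is therefore a regular section of $\omega(\Sigma p_i)$.
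\end{proof}

\begin{proposition}\label{prop: excess} We have $\int_{\wt V}c(\Omega)/c(\Ncal)\approx\int_{\wt V}c(\Omega)/c(E)$.
\end{proposition}

\begin{proof} Fix a very ample line bundle $H$ on $\ol X$ such that $E^\vee\otimes H$ and $\Omega^\vee\otimes H$ are globally generated. On the bundle of lines $\PP(E)\to\wt V$, the line bundle $L=\OO(1)\otimes H$ is generated by $H^0(\ol X,E^\vee\otimes H)$. Each $v\in H^0(\ol X,\Omega^\vee\otimes H)$ also gives a section $\phi^*v$ of $L$, and these have no common zero over $V^\circ$.

Let $R\to\PP(E)$ be a resolution of their base ideal which is an isomorphism over $V^\circ$, and let $F$ be the resulting effective divisor. The sections $\phi^*v$ generate $L'=L(-F)$. Moreover $\phi$ induces a birational morphism $R\to\PP(\Ncal)$, under which $L'$ is the pullback of $\OO(1)\otimes H$. Writing $s=c^{-1}$ for the Segre class, the difference $s_k(E\otimes H^{-1})-s_k(\Ncal\otimes H^{-1})$ is therefore the pushforward of
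\[ L^{rg-1+k}-L'^{\,rg-1+k}=\sum_{i+j=rg-2+k}F\cdot L^i\cdot L'^{\,j}. \]
Each summand pushes forward to the class of an effective $(d-k)$-cycle $z_{ij}$ on $\ol X$.

We have $s(E)=\sum_ks_k(E\otimes H^{-1})(1+H)^{-rg-k}$, and likewise for $\Ncal$. So the difference which we must bound is a sum of integrals over the $z_{ij}$, for $1\leqslant k\leqslant d$, of classes on $\ol X$ which do not depend on $A$. The integral of a fixed smooth form over an effective cycle is bounded by a constant times its volume, that is, its degree. It remains to show that $H^{d-k}\cdot z_{ij}$ is negligible.

This number equals $F\cdot\Gamma$, where $\Gamma\subseteq R$ is cut out by $d-k$ general sections of $H$, by $i$ general sections of $E^\vee\otimes H$, and by $j$ general sections $\phi^*v$ of $L'$. By Bertini's theorem $\Gamma$ is a smooth curve, and all but finitely many of its points lie over $V^\circ$. Choose further general sections $v$ of $\Omega^\vee\otimes H$ and $w$ of $E^\vee\otimes H$. At each point of $\Gamma\cap F$, the rational function $u=\phi^*v/w$ on $\Gamma$ vanishes to order the local intersection number. We thus obtain $F\cdot\Gamma$ disjoint semialgebraic arcs $y(t)$ over $V^\circ$, defined for small $t>0$, which satisfy $u(y(t))=t$ and tend to $F$ as $t\to0$.

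Along such an arc the function $A\beta$ is definable and integral, hence eventually constant. So the arc eventually lies over a single plaque $X_{A,W}$. Along the arc we also have $\kappa_A=O(t)$ and $\rho=O(|\log t|)$, so $W$ is bad.

Now fix a small $t$. The points $y(t)$ which lie over a given plaque are isolated points of the subset of $\PP(E)|_{X_{A,W}}$ defined by $\kappa_A>0$, the equations of $\Gamma$, and $\phi_A^*v=tw$. These subsets form one definable family, with parameters $A$, $W$, $t$ and the chosen sections. Their number of isolated points is therefore uniformly bounded. Hence $F\cdot\Gamma$ is at most a constant times the number of bad lattice points, and we conclude by Lemma~\ref{lem: Sard}.
\end{proof}

\subsection{Proof}\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: leading}] Equation \eqref{eqn: index}, Proposition~\ref{prop: excess} and Mumford's relation $c(\EE)c(\EE^\vee)=1$ give
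\[ \chi(X(A))\approx\int_{\wt V}\gamma. \]
The bundles $H$, $E^\vee\otimes H$ and $\Omega^\vee\otimes H$ define a morphism $\iota$ from $\ol X$ to a product of Grassmannians. The class of $\gamma$ is a linear combination of classes $\iota^*[\Sigma]$, for Schubert varieties $\Sigma$ of codimension $d$.

Let $K$ be the product of the corresponding unitary groups. It is Zariski dense in the product of the general linear groups. By Kleiman's transversality theorem, for almost all $k\in K$ the variety $Z_k=\iota^{-1}(k\Sigma)$ has pure dimension $rg$, and meets the closure of $V$ only in points of $V^\circ$ and transversely. Corollary~\ref{cor: transverse} gives
\[ \int_{\wt V}\iota^*[\Sigma]\approx\int_{Z_k\cap X}\nu_A \]
uniformly in $k$. The average of the cycles $k\Sigma$ is the invariant form $\eta$ representing $[\Sigma]$. Since the integrands are positive, we may average over $K$ to obtain
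\[ \int_{\wt V}\iota^*[\Sigma]\approx\int_X\nu_A\wedge\iota^*\eta. \]
This proves the estimate for one choice of $\gamma$.

The same argument applied to the class $H^d$ shows that $\nu_A$ has finite mass. By the Skoda--El Mir theorem \cite[III.2.3]{Demailly}, a closed positive current of finite mass on $X$ extends by zero to a closed current on $\ol X$. Hence $\int_X\nu_A\wedge\gamma$ converges and depends only on the class of $\gamma$.

Finally, $\nu_A$ is pointwise a homogeneous polynomial of degree $2g$ in the maximal minors. By interpolation $\nu_A=\sum_lf_l(A)\,\nu_{A_l}$, for finitely many such polynomials $f_l$ and double ramification matrices $A_l$ of rank $r$. The integral is therefore such a polynomial too.
\end{proof}

\subsection{The sign}\label{sec: sign} We use two positivity results. First, $\Theta^\vee$ is nef \cite[Proposition~4.7]{Kollar}. Second, in a nef vector bundle on a projective variety, a cone of dimension equal to the rank has nonnegative intersection with the zero section \cite[Theorem~8.2.1]{Lazarsfeld}. The following lemma combines the second with MacPherson's graph construction.

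\begin{lemma}\label{lem: nef} Let $\psi\colon Q'\to Q$ be a generically bijective map between nef vector bundles of rank $d$ on an irreducible projective variety of dimension $d$. Then $\int c_d(Q)\geqslant\int c_d(Q')$.
\end{lemma}

\begin{proof} The graph of $t\psi$ is a subbundle of $Q'\oplus Q$, and its intersection with the zero section is $\int c_d(Q)$. As $t\to\infty$ it specialises to an effective sum of cones. One of these is $0\oplus Q$, which contributes $\int c_d(Q')$, and the others contribute nonnegatively.
\end{proof}

\begin{proposition}\label{prop: sign} We have $(-1)^dP^r_{g,n}(A)\geqslant0$. The inequality is strict if there are pairwise disjoint sets of columns $I_1,\ldots,I_g$, each giving a nonzero maximal minor.
\end{proposition}

\begin{proof} We may assume $d\geqslant0$. Let $X$ be the cover of $\Mcal_{g,n}$ used in Corollary~\ref{cor: leading}, and apply \eqref{eqn: index} to the matrices $NA$. The bundle $Q=\Omega/\Ncal$ is nef, so $\int c_d(Q)\geqslant0$. Dividing by $N^{2rg}$ and letting $N\to\infty$ proves the first claim.

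For the second, forget the markings in $I=I_1\sqcup\cdots\sqcup I_g$. This maps $\wt V$ to $\ol\Mcal_{g,n-rg}$, which has dimension $d$. Let $\delta_N$ be the degree of this map, and let $Q'$ be the pullback of the logarithmic cotangent bundle. The natural map $Q'\to Q$ is generically bijective on each dominant component of $\wt V$, so Lemma~\ref{lem: nef} gives
\[ \int_{\wt V}c_d(Q)\geqslant\delta_N\,|\chi_\orb(\Mcal_{g,n-rg})|. \]
The last factor is nonzero \cite{HZ}. Applying Corollary~\ref{cor: transverse} to a fibre $Z$ of $X\to\Mcal_{g,n-rg}$ gives
\[ \delta_N\geqslant N^{2rg}\int_Z\nu_A-O(N^{2rg-1}). \]
It remains to check that $\int_Z\nu_A>0$, or equivalently that the map $C^I\to\Jac(C)^r$ defined by $A$ is \'etale somewhere. Choose $q_1,\ldots,q_g\in C$ whose tangent directions $t_1,\ldots,t_g$ form a basis of $\Lie\Jac(C)$, and place all the points indexed by $I_l$ at $q_l$. The image of the derivative is spanned by the vectors $a_i\otimes t_l$ for $i\in I_l$, where $a_i$ is the $i$th column of $A$. These vectors form a basis.
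\end{proof}

\section{Universality}\label{sec: universality}

\noindent Fix $g\geqslant2$. It is convenient to allow the markings to collide, so let $\Ccal^m$ be the $m$th fibre power of the universal curve over $\Mcal_g$. For a double ramification matrix $B$ with $n$ columns, let $Z(B)\subseteq\Ccal^n$ be the closed locus on which every row defines a principal divisor. Sorting by which markings coincide, we have
\begin{equation}\label{eqn: collisions} Z(B)=\bigsqcup_{\Ical}\DR_g(B_\Ical), \end{equation}
where $\Ical$ runs through all partitions of $\{1,\ldots,n\}$ and we suppress the size of the matrix from the notation. For $n\geqslant m$, let $\varphi_B$ be the function on $\Ccal^m$ giving the Euler characteristic of the fibre of $Z(B)\to\Ccal^m$. It is constructible and defined over $\Q$.

\begin{theorem}[Theorem~\ref{thm: Z}]\label{thm: universality} For each $m\geqslant1$, the functions $\varphi_B$ span the space of $\Q$-valued constructible functions on $\Ccal^m$ defined over $\Q$.
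\end{theorem}

The statement in the introduction follows by restricting to $\Mcal_{g,m}$ and using \eqref{eqn: collisions}. The proof relies on the following theorem of Zilber \cite{Zilber}; see also \cite[Fact~1.2]{CH}.

\begin{theorem}[Zilber]\label{thm: Zilber} Let $C$ and $C'$ be smooth projective complex curves of genus at least two, embedded in their Jacobians by means of base points. Every isomorphism of abstract groups $\Jac(C)\to\Jac(C')$ carrying $C$ onto $C'$ is the composite of the map $\Jac(C)\to\Jac(C)^\theta$ induced by a field automorphism $\theta$ of $\C$ with an isomorphism of abelian varieties $\Jac(C)^\theta\to\Jac(C')$.
\end{theorem}

\subsection{Visible sets} Let $R_m$ be the $\Q$-span of the functions $\varphi_B$ on $\Ccal^m$. We say that a subset of $\Ccal^m$ is \textbf{visible} if its indicator function lies in $R_m$. The sets $Z(B)$ are visible. These include the diagonals, since $p\sim q$ implies $p=q$.

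\begin{lemma}\label{lem: visible} Each $R_m$ is an algebra. Visible sets are closed under Boolean operations, under preimages along maps which permute, repeat or forget markings, and under images along $\Ccal^{m+1}\to\Ccal^m$.
\end{lemma}

\begin{proof} The zero matrix with $m$ columns gives the function $1$. We have $\varphi_B\varphi_{B'}=\varphi_{B''}$, where $B''$ imposes the rows of $B$ and of $B'$ using disjoint sets of additional markings. So $R_m$ is an algebra, and visible sets form a Boolean algebra. Pulling back along the listed maps amounts to permuting columns, adding columns together, or inserting zero columns.

Let $U\subseteq\Ccal^{m+1}$ be visible. Integration along the fibres against the Euler characteristic sends the function $\varphi_B$ on $\Ccal^{m+1}$ to the function $\varphi_B$ on $\Ccal^m$. So the function $f$ recording the Euler characteristics of the fibres of $U$ lies in $R_m$. It takes finitely many values, so each of its level sets is visible by polynomial interpolation.

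A fibre of $U$ is a finite or cofinite subset of $C$. In the first case $f$ is its cardinality, and in the second $f\leqslant2-2g<0$. The image of $U$ is therefore the visible set $\{f\neq0\}$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm: universality}] The points of the $\Q$-stack $\Ccal^m$ are the $\operatorname{Aut}(\C)$-orbits of isomorphism classes of complex marked curves. They form a compact space in the constructible topology, whose clopen subsets are the constructible sets. In a compact space, a Boolean algebra of clopen sets which separates points contains every clopen set. So suppose that $(C,p_1,\ldots,p_m)$ and $(C',p'_1,\ldots,p'_m)$ lie in the same visible sets. We must show that they are conjugate under $\operatorname{Aut}(\C)$.

Call a partially defined injection $\alpha$ from $C$ to $C'$ \textbf{admissible} if each finite tuple in its domain lies in the same visible sets as its image. The assignment $p_i\mapsto p_i'$ is admissible by Lemma~\ref{lem: visible}. We claim that an admissible $\alpha$, whose domain is nonempty and of cardinality less than the continuum, extends to any given point $q\in C$.

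For each tuple $\mathbf p$ in the domain and each visible set $U$ containing $(C,\mathbf p,q)$, consider
\[ \{q'\in C':(C',\alpha(\mathbf p),q')\in U\}. \]
This set is nonempty, because the image of $U$ under forgetting the last marking is visible. The collection of these sets is closed under finite intersections, and each of them is finite or cofinite. There are fewer than continuum many, as there are only countably many visible sets. Hence they have a common point, and we send $q$ to it.

Applying the claim alternately to $\alpha$ and to its inverse, transfinite induction produces an admissible bijection $C\to C'$ with $p_i\mapsto p_i'$. It matches principal divisors with principal divisors. It therefore induces a group isomorphism $\Jac(C)\to\Jac(C')$ carrying $C-p_1$ onto $C'-p_1'$. By Theorem~\ref{thm: Zilber} we obtain $(C,p_1,\ldots,p_m)^\theta\cong(C',p_1',\ldots,p_m')$ for some $\theta\in\operatorname{Aut}(\C)$.
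\end{proof}

\begin{remark} In genus one the loci with collisions allowed are group schemes, and this accounts for the difference. Let $\Ecal\to\Mcal_{1,1}$ be the universal elliptic curve, and put $\Ecal[0]=\Ecal$. If $\Ical$ has $k+1$ parts, let $e_1,\ldots,e_k$ be the nonzero elementary divisors of $A_\Ical$, completed by zeros. Smith normal form and M\"obius inversion on the partition lattice give
\[ [\DR^r_{1,n}(A)]=\sum_\Ical(-1)^{n-k-1}\prod_{I\in\Ical}(\#I-1)!\cdot\big[\Ecal[e_1]\big]\cdots\big[\Ecal[e_k]\big] \]
in the Grothendieck ring of varieties over $\Mcal_{1,1}$. Taking Euler characteristics recovers \eqref{eqn: BN}.
\end{remark}

\section{No closed formula}\label{sec: no formula}

\noindent In Section~\ref{sec: division} we count the torsion values of a section of a product of two elliptic families. In Section~\ref{sec: transcendence} we realise this count by double ramification loci of genus $g$. In Section~\ref{sec: uniform} we bound the size of the matrices independently of $g$.

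\subsection{Two division polynomials}\label{sec: division} Let $\Ecal_\lambda$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$, and put
\[ S=\{(x,\lambda)\in(\C^\times)^2:\lambda\neq1,\ x\lambda\neq1\}. \]
Let $\sigma$ be a point of $\Ecal_\lambda\times\Ecal_{x\lambda}$ whose two abscissae are $x$ and $\lambda/3$. It is well defined up to signs, so the condition $N\sigma=0$ defines a subset $S_N\subseteq S$.

\begin{lemma}\label{lem: division} Let $S'\subseteq S$ be a dense Zariski open set. For $N$ prime to $6$ we have
\[ \#(S_N\cap S')=\tfrac14\left(\log2-\tfrac14\right)N^4+O(N^3). \]
\end{lemma}

\begin{proof} Let $\psi_N\in\Z[x,\lambda]$ be the division polynomial of $\Ecal_\lambda$, whose leading term in $x$ is $Nx^{(N^2-1)/2}$. The set $S_N$ is cut out by
\begin{equation}\label{eqn: system} \psi_N(x,\lambda)=\psi_N(\lambda/3,x\lambda)=0. \end{equation}

We first find the Newton polygon of $\psi_N$. Over an algebraic closure of $\C(\!(\lambda)\!)$, the curve $\Ecal_\lambda$ is a Tate curve whose parameter has valuation $2$. An odd-order torsion point with Tate coordinate of valuation $t\in[0,1)$, other than the origin, has abscissa of valuation $t$ \cite[Chapter~V]{Silverman}. So $\psi_N$ has $(N-1)/2$ roots of valuation $0$, and $N$ roots of valuation $2k/N$ for each $1\leqslant k\leqslant(N-1)/2$. The symmetry $(x,\lambda)\mapsto(x/\lambda,1/\lambda)$ gives the valuations at $\lambda=\infty$. Summing them shows that $\psi_N(0,\lambda)$ is a constant times $\lambda^{(N^2-1)/4}$. The inner normals to the edges of the Newton polygon are therefore
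\[ (2k,N)\quad\text{and}\quad-(N-2k,N),\qquad0\leqslant k\leqslant(N-1)/2. \]
The minimum of a linear form $(u,v)$ of norm one on the polygon is $\frac{N^2}2\int_0^1\min(u,tv)\,dt+O(N)$. Thus, after scaling by $2/N^2$, the polygon lies within $O(1/N)$ of the Minkowski integral of the segments from $(0,t)$ to $(1,0)$, for $t\in[0,1]$.

A vector $(u,v)$ is an edge normal for the second polynomial in \eqref{eqn: system} exactly when $(v,u+v)$ is one for the first. A common edge normal would give
\[ N^2=2k'(N+2k)\qquad\text{or}\qquad N^2=2(N-k)(N-2k'), \]
which is impossible as $N$ is odd. So for every nonzero weight, one of the two initial forms is a monomial. By Bernstein's theorem \cite{Bernstein}, the solutions of \eqref{eqn: system} in $(\C^\times)^2$ are then isolated, and their number with multiplicity is the mixed volume of the two polygons. The segments making up the two limiting bodies are translates of the vectors $(1,-t)$ and $(-s,1-s)$. The mixed volume is thus $\frac14MN^4+O(N^3)$, where
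\[ M=\int_0^1\!\!\int_0^1|1-s-st|\,ds\,dt=\int_1^2\Big(\frac a2-1+\frac1a\Big)da=\log2-\frac14. \]

Next we check that all solutions lie in $S$. They are algebraic, so fix a valuation above $3$. Since $3\nmid N$, the roots of $\psi_N(\cdot,\lambda')$ are integral whenever $\lambda'$ is. If $\lambda=1$ then $x$ is integral, and hence so is $\lambda/3=1/3$. If $x\lambda=1$ then $\lambda/3$ is integral, and hence so are $\lambda$ and $x$, and their product $x\lambda/3=1/3$. Both cases are absurd.

It remains to discard the multiple solutions and those outside $S'$. Both ordinates of $\sigma$ are nonzero at every solution. Adjoining them gives an \'etale cover $X$ of the open set where they are nonzero, and we apply Section~\ref{sec: plaques} to $X$ with $g=2$ and $A=(N)$. The multiplicity of a solution is the local degree of $\beta$. This is uniformly bounded, because the fibres of $\beta$ on $\wt X$ have boundedly many isolated points. At a multiple solution $\beta$ is critical. The critical values of $\beta$, together with its values over $S\setminus S'$, form a definable set with empty interior. By Lemma~\ref{lem: counting} this set contains $O(N^3)$ points of $\frac1N\Z^4$, and each accounts for boundedly many solutions.
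\end{proof}

\subsection{Transcendence}\label{sec: transcendence}

\begin{theorem}[Theorem~\ref{thm: Y}(i)]\label{thm: transcendental} For every $g\geqslant2$ there is a family of double ramification matrices $A(N)=\left[\begin{smallmatrix}B\\Nb\end{smallmatrix}\right]$, with $b$ a single row, such that $N^{-2g}\chi_\orb(\DR_g(A(N)))$ converges to a transcendental number.
\end{theorem}

\begin{proof} Isogeny classes are dense in the moduli space of principally polarised abelian surfaces, and Jacobians of smooth curves form an open subset. So over an algebraic closure of $\Q(x,\lambda)$, the surface $\Ecal_\lambda\times\Ecal_{x\lambda}$ is isogenous to the Jacobian of a smooth curve of genus two. A connected \'etale cover of this curve of degree $g-1$ has genus $g$.

Spreading out, we obtain a finite \'etale cover $T\to S'$ of a dense open subset of $S$, say of degree $e$, over which $\sigma$ is defined. It carries a family of smooth curves $C\to T$ of genus $g$, a section $q_0$, and a surjective homomorphism
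\[ h\colon\Jac(C/T)\to\Ecal_\lambda\times\Ecal_{x\lambda}. \]
All of this is defined over $\Q$, where $T$ need not be geometrically connected. Restrict to $N$ prime to $6$ and to the number of components of the fibres of $\ker h$. Then $h$ is surjective on $N$-torsion, with fibres of size $N^{2g-4}$. The subvariety $h^{-1}(\sigma)$ therefore contains exactly $eN^{2g-4}\,\#(S_N\cap S')$ points killed by $N$.

The map $C^g_T\to\Jac(C/T)$ given by $q_1+\cdots+q_g-gq_0$ is surjective. So it has finite \'etale multisections over the strata of a stratification of $h^{-1}(\sigma)$. Weighting each by the inverse of its degree, we obtain a constructible function on $C^g_T$, defined over $\Q$, whose pushforward is the indicator function of $h^{-1}(\sigma)$. Let $\varphi$ be its pushforward along the map $C^g_T\to\Ccal^{g+1}$ classifying $(C,q_0,\ldots,q_g)$, and put $b=(-g,1,\ldots,1)$. Lemma~\ref{lem: division} gives
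\begin{equation}\label{eqn: log 2} \int_{Z(Nb)}\varphi\,d\chi_\orb=\frac e4\Big(\log2-\frac14\Big)N^{2g}+O(N^{2g-1}). \end{equation}

By Theorem~\ref{thm: universality} we can write $\varphi=\sum_lc_l\varphi_{B_l}$ with $c_l\in\Q$. Extend $b$ by zeros to the length of the rows of $B_l$. By \eqref{eqn: collisions}, the left-hand side of \eqref{eqn: log 2} is the finite sum
\[ \sum_l\sum_\Ical c_l\,\chi_\orb\Big(\DR_g\begin{bmatrix}(B_l)_\Ical\\Nb_\Ical\end{bmatrix}\Big). \]
After division by $N^{2g}$, each of these Euler characteristics converges as $N\to\infty$ through all integers. This is clear if $b_\Ical=0$. Otherwise it is Corollary~\ref{cor: leading} in rank one, for $\Xcal=\DR_g((B_l)_\Ical)$. Since $\log2$ is transcendental, so is at least one of the limits.
\end{proof}

A quasipolynomial with rational values has rational coefficients. So the sequence $\chi_\orb(\DR_g(A(N)))$ is not eventually quasipolynomial.

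\subsection{Uniformity in the genus}\label{sec: uniform} We transport the example of genus two to large genus using double covers. Let $\Rcal\subseteq\Mcal_{g,1}$ be the locus where the marking is a ramification point of a double cover of a curve of genus two. Such points can be recognised from their Weierstrass semigroups \cite{Torres}. We include a proof of the case which we need.

\begin{lemma}\label{lem: double covers} Let $g\geqslant64$. Then a curve of genus $g$ doubly covers a curve of genus two in at most one way, and $(C,p)\in\Rcal$ if and only if
\[ \big(h^0(6p),\ldots,h^0(10p)\big)=(2,2,3,3,4). \]
\end{lemma}

\begin{proof} Suppose that two maps of degrees $d_1,d_2$ to curves of genera $g_1,g_2$ generate the function field of $C$. The Castelnuovo--Severi inequality states that $g\leqslant d_1g_1+d_2g_2+(d_1-1)(d_2-1)$. This gives uniqueness. It also shows that if $C\to C'$ is a double cover with $g(C')\leqslant12$, then every function on $C$ of degree at most $10$ descends to $C'$. For a ramification point $p$ over $p'$ we then have
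\[ h^0(kp)=h^0(\lfloor k/2\rfloor p')\qquad(k\leqslant10). \]
When $g(C')=2$ these are the stated values.

Conversely, the stated values provide functions with polar divisors $8p$ and $10p$. Since $g>63$, they generate a subfield of index two. We obtain a double cover $C\to C'$ ramified at $p$, and the Weierstrass semigroup of $p'$ contains $4$ and $5$. So $g(C')\leqslant12$, and hence $h^0(3p')=2$. The semigroup is then $\langle2,5\rangle$ or $\langle3,4,5\rangle$, and in both cases $g(C')=2$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: Y}(ii)]\label{thm: uniform} There are $r_0,n_0$ such that $A\mapsto\chi_\orb(\DR^r_{g,n}(A))$ is not tame for any $g\geqslant2$, $r\geqslant r_0$ and $n\geqslant n_0$.
\end{theorem}

\begin{proof} Appending a zero row does not change the locus, and appending a zero column multiplies its Euler characteristic by $2-2g-n\neq0$. By Theorem~\ref{thm: transcendental} it therefore suffices to find examples of bounded size for all large $g$. Let $A(N)$ be the family provided by that theorem in genus two, say with $m$ columns. Assume $g\geqslant64$ and $2g-6\geqslant m$.

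The number $h^0(kp)$ is the Euler characteristic of the linear system $|kp|$, which is the quotient of $\{q\in C^k:\Sigma_jq_j\sim kp\}$ by the symmetric group. It is thus the average of the Euler characteristics of the fixed loci. A permutation of cycle type $(k_1,\ldots,k_l)$ contributes $\varphi_a(C,p)$, where $a=(-k,k_1,\ldots,k_l)$.

Since $1\leqslant h^0(kp)\leqslant11$ for $k\leqslant10$, Lemma~\ref{lem: double covers} and interpolation express the indicator function of $\Rcal$ as a polynomial in these $\varphi_a$ which does not depend on $g$. Hence the function
\[ \varphi(C,p_1,\ldots,p_m)=\prod_{i=1}^m1_\Rcal(C,p_i) \]
is a linear combination of functions $\varphi_B$, for a finite list of matrices $B$ which does not depend on $g$.

Pullback of line bundles along a ramified double cover is injective. So the support of $\varphi$ in $\DR_g(2A(N))$ parametrises the double covers of curves in $\DR_2(A(N))$ branched at the $m$ markings and at $2g-6-m$ further unordered points. Each branch divisor gives $16$ covers, each with an involution. Therefore
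\[ \int_{\DR_g(2A(N))}\varphi\,d\chi_\orb=8\binom{-2-m}{2g-6-m}\chi_\orb(\DR_2(A(N))). \]
The binomial coefficient is nonzero, so this sequence is not eventually quasipolynomial. As in \eqref{eqn: collisions}, the left-hand side is a linear combination of Euler characteristics of double ramification loci of genus $g$, along finitely many lines of matrices which do not depend on $g$. Tameness fails along at least one of them.
\end{proof}

\end{document}
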